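\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf Spectra of Conformal Magnetohydrodynamic Turbulence\\
and an Exact Alfv\'en Effect in Minimal Models}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the energy spectra allowed by the minimal models of two
dimensional turbulent magnetohydrodynamics (MHD). Without the Alfv\'en effect,
the closure of the set of kinetic and magnetic exponents is an explicit
triangle, up to a set of zero area. The Hopf conditions of the vorticity
equation reduce it to a quadrilateral. With the Alfv\'en effect, the exponents
of the diagonal models are dense in $[5/3,3]$, and those outside this interval
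form one explicit sequence. In these models the stream function and the flux
function are the same field. We then classify the solutions in which they are
linearly independent fields of exactly equal dimension, among all modular
invariant minimal models. There is exactly one infinite family. It lies in the
$D$ series, begins with $M_{158,1001}$, and all its members give
$E(k)\sim k^{-2.507}$ to three decimals.
\end{abstract}

\section{Introduction}

Polyakov [1] proposed that the inertial range of two dimensional turbulence is
described by a non-unitary conformal field theory (CFT). The stream function
is taken to be a primary field. Stationarity of its correlators, expressed by
the Hopf equation, gives an inequality between dimensions, and a constant flux
gives an equation. For minimal models this is a Diophantine problem. Its
difficult part is that one of the fields must be the lowest in an operator
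product expansion (OPE).

Many solutions have been listed [2--5]. Lowe [4] parametrised the flux equation
without the OPE requirement, and built a sequence of constant enstrophy flux
solutions from a Pell equation. For constant energy flux he showed that the
spectrum is steeper than $k^{-5/3}$, and listed 41 solutions with exponents
from 2.06 to 3.07. C\^ateau, Matsuo and Umeki [5] gave infinite families for a
modified flux condition. They also observed numerically that the lowest field
of the OPE is nearly always close to the lowest field of the model.

Ferretti and Yang [6] carried the method over to two dimensional
magnetohydrodynamics (2D-MHD). Rahimi Tabar and Rouhani [7] added the Alfv\'en
effect, which requires the stream function and the magnetic flux function to
have the same dimension. They stated that infinitely many minimal models are
available with or without this effect, and supported the statement with two
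finite tables. Coceal and Thomas [8] added the Hopf conditions of the vorticity
equation. A diagonal minimal model has only one primary field of each
dimension, so later work on the Alfv\'en effect turned to logarithmic CFT
[9--11].

Here we prove the statement of [7] and go on to find which spectra occur. We
also show that logarithms are not needed to have two independent fields of
equal dimension obeying the conditions of [7,8]. Non-diagonal minimal models
provide them, and this requirement fixes the exponent to within
$4\times10^{-5}$. To our knowledge neither the closures nor the classifications
below have been obtained before. The flux and Hopf conditions are taken as the
definition of the problem.

Section 2 recalls these conditions. Section 3 treats first the general case and
then the Alfv\'en effect, with one field and with two. Section 4 contains
concluding remarks. Two arithmetic calculations are given in the appendix, and
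the first members of the two exceptional families are shown in Tables 1 and 2.

\section{Constraints of two-dimensional MHD}

In the inertial range the stream function $\vp$ and the flux function $\psi$
obey
\begin{equation}
\partial_t\nabla^2\vp=-\{\vp,\nabla^2\vp\}+\{\psi,\nabla^2\psi\},\qquad
\partial_t\psi=-\{\vp,\psi\},
\label{mhd}
\end{equation}
where $\{f,g\}=e_{\alpha\beta}\partial_\alpha f\,\partial_\beta g$. Let $\vp$
and $\psi$ be spinless primary fields. Let $X$ be the primary field of lowest
scaling dimension in $\vp\times\psi$, also required to be spinless. A constant
flux of $\int\psi^2d^2x$ and a non-singular induction equation require [6,7]
\begin{align}
\D_X+\D_\psi+2&=0, \label{flux}\\
\D_X&\ge\D_\vp+\D_\psi. \label{hopf}
\end{align}
We call such a pair a \emph{solution}. Let $Y_\vp$ and $Y_\psi$ be the lowest
fields in $\vp\times\vp$ and $\psi\times\psi$. The Hopf conditions of the
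vorticity equation are [8]
\begin{equation}
\D_{Y_\vp}>2\D_\vp,\qquad \D_{Y_\psi}>2\D_\psi. \label{hopf2}
\end{equation}
We call a solution \emph{stationary} if (\ref{hopf2}) holds and (\ref{hopf}) is
strict. The kinetic and magnetic spectra are
\begin{equation}
E_V\sim k^{-a},\quad E_B\sim k^{-b},\qquad a=-1-4\D_\vp,\quad b=-1-4\D_\psi,
\end{equation}
and the Alfv\'en effect is the condition $a=b$.

The minimal model $M_{p,q}$ has coprime $2\le p<q$ [12]. Its fields carry labels
$(r,s)\sim(p-r,q-s)$ with $0<r<p$ and $0<s<q$. We put $t=q/p$, and call $qr-ps$
the momentum of the field and $tr-s$ its reduced momentum. The dimension is
\begin{equation}
\D_{r,s}=\frac{(qr-ps)^2-(q-p)^2}{4pq}=\frac{(tr-s)^2-(t-1)^2}{4t}.
\label{kac}
\end{equation}
The modulus of the momentum determines the label. The lowest field of the
diagonal model has momentum $\pm1$ and will be called $G$. The product
$(r_1,s_1)\times(r_2,s_2)$ consists of those $(r,s)$ for which
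\begin{equation}
\lambda_1=r+r_1-r_2,\quad \lambda_2=r-r_1+r_2,\quad
\lambda_3=r_1+r_2-r,\quad \lambda_4=2p-r_1-r_2-r
\label{fusion}
\end{equation}
are positive and odd, as are the four numbers $\lambda'_\alpha$ formed in the
same way from $s,s_1,s_2,q$.

Let $N,M$ be the momenta of $\psi,X$, and let $u,x,v$ be the reduced momenta of
$\psi,X,\vp$. Then (\ref{flux}) reads
\begin{equation}
N^2+M^2=2(p^2+q^2-6pq),\qquad\text{or}\qquad u^2+x^2=2(t^2-6t+1).
\label{quad}
\end{equation}
It implies $t>3+2\sqrt2$ and
\begin{equation}
b=3-\frac{N^2-M^2}{2pq}. \label{bexp}
\end{equation}
Of the seven Alfv\'en entries in Table 2 of [7], only the models $(5,32)$ and
$(6,37)$ give exact solutions. In the other five entries $N^2$ already exceeds
the right hand side of (\ref{quad}).

\section{Minimal models of 2D-MHD turbulence}

We begin with the diagonal models, without the Alfv\'en effect. Define
\begin{align}
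T&=\{(a,b):\ b\le3,\ \ a+b\le6,\ \ a+2b\ge5\},\\
T'&=\{(a,b):\ \tfrac53\le b\le3,\ \ a+b\le6,\ \ 2a+b\ge5\}\subset T.
\end{align}
The triangle $T$ has vertices $(3,3)$, $(-1,3)$, $(7,-1)$. The quadrilateral
$T'$ has vertices $(3,3)$, $(1,3)$, $(\frac53,\frac53)$,
$(\frac{13}3,\frac53)$.

\head{Result 1.} \emph{Let $S$ be the set of exponents $(a,b)$ of solutions in
diagonal minimal models, and $S'$ that of stationary solutions. There is a
countable union $C$ of algebraic curves such that}
\[
T\subset\overline S\subset T\cup C,\qquad T'\subset\overline{S'}\subset T'\cup C.
\]

\head{Construction of solutions.}
Call a field \emph{central} if $r/p$ and $s/q$ lie in $(\frac13,\frac23)$. For
three central fields all the $\lambda_\alpha$ and $\lambda'_\alpha$ are
positive, whichever labels represent them. Suppose also that $p+q$ and the three
momenta are odd. If $q$ is even, the three $s$ labels are odd, and the sum of the
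$r$ labels can be made odd by changing one representative. The same holds for
even $p$, with $r$ and $s$ exchanged. So each of the three fields occurs in the
product of the other two.

Take integers $y,g,h$ without common factor such that
\begin{equation}
y^2+2g^2=h^2,\qquad y,h>0,\qquad R\equiv(h-g)^2+g^2>18,
\label{triple}
\end{equation}
and put
\begin{equation}
\begin{aligned}
p&=gn+yhn^2, & w&=1+2yn+4h(h-g)n^2,\\
q&=w+3p, & N&=1+4yn+4h(h-2g)n^2.
\end{aligned}
\label{family}
\end{equation}
Expanding in $n$ and using (\ref{triple}) gives $2w^2-16p^2-N^2=1$, which is
(\ref{quad}) with $M=1$. Both $p+q$ and $N$ are odd. Part (i) of the appendix
proves the following for all large $n$ in an arithmetic progression. The
integers $p,q$ are coprime, there is a central field $\psi$ of momentum $N$, and
the field $G=(r_0,s_0)$ of momentum 1 is central, with
\begin{equation}
\frac{2r_0}{p}\to1+\frac hR,\qquad 0<\frac hR<\frac13. \label{rot}
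\end{equation}

To choose $\vp$, take an odd $N'=O(p)$ and reduce $N'(r_0,s_0)$ modulo $(p,q)$.
This gives a pair $(r',s')$ of momentum $N'$, where $r'/p$ is the fractional
part of $N'r_0/p$ and $s'/q=r'/p+O(1/p)$. Fix a closed interval inside
$(\frac13,\frac23)$ that is longer than $h/R$. By (\ref{rot}), the step
$N'\to N'+2$ moves $r'/p$ by nearly $h/R$ modulo 1, so it cannot jump over this
interval. Hence there is a constant $K$ such that, for large $n$, any $K$
consecutive odd values of $N'$ include the momentum of a central field. We can
therefore choose central fields $\vp$ of odd momentum whose reduced momenta tend
to any prescribed $v$.

Now $G$ occurs in $\vp\times\psi$, $\vp\times\vp$ and $\psi\times\psi$, and is
necessarily the lowest field in each. So (\ref{flux}) holds, with
$\D_G=(b-7)/4$. Conditions (\ref{hopf}) and (\ref{hopf2}) become
\begin{equation}
a+2b\ge5,\qquad 2a+b>5,\qquad b>\tfrac53. \label{ineq}
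\end{equation}
As $n\to\infty$ we have
\begin{equation}
t\to\tau=3+\frac{4(h-g)}{y},\qquad b\to9-\tau-\frac1\tau,\qquad
a+b\to6-\frac{v^2}{\tau}.
\label{limits}
\end{equation}
The rational points $(y/h,g/h)$ are dense on the half ellipse $y>0$, and the
condition $R>18$ removes finitely many. On this half ellipse $\tau$ is
continuous and takes all values in $[3+2\sqrt2,\infty)$. The limits of $b$ are
thus dense in $(-\infty,3]$, and for each of them every $a\le6-b$ is a limit.
Together with (\ref{ineq}) this gives $T\subset\overline S$ and
$T'\subset\overline{S'}$.

\head{Exclusion of other exponents.}
We need a precise form of the observation made in [5]. Consider a sequence of
models with $p\to\infty$ and $t\to\tau<\infty$. Let $(r,s)$ be the lowest field
in $(r_1,s_1)\times(r_2,s_2)$, and suppose that the reduced momenta $z,u_1,u_2$
of these three fields converge, $z$ to a non-zero limit. We claim that the limits
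satisfy
\begin{align}
&z\pm u_1\pm u_2\in\Z\tau+\Z\quad\text{for some choice of signs},
\label{edge1}\\
&\tau\in\mathbb Q,\quad\text{or}\quad u_1\in\Z\tau+\Z,\quad\text{or}\quad
u_2\in\Z\tau+\Z. \label{edge2}
\end{align}

Note first that $t\lambda_\alpha-\lambda'_\alpha=\pm z\pm u_1\pm u_2$ is
bounded. Let $i,j$ be fixed integers of the same sign. Suppose that, along a
subsequence, $ti-j$ is non-zero, opposite in sign to $z$ and smaller in modulus.
Then $(r+2i,s+2j)$ has a smaller reduced momentum in modulus, so it is not in
the product. One of the eight positivity conditions must fail for it, with
$\alpha\in\{1,2\}$ if $i<0$ and $\alpha\in\{3,4\}$ if $i>0$. For that $\alpha$
both $\lambda_\alpha$ and $\lambda'_\alpha$ are bounded, and hence constant on a
further subsequence. This gives (\ref{edge1}).

Such a pair always exists. If $\tau=j/i$, one of $\pm(i,j)$ will do, because
$ti-j\ne0$ once $p>i$. If $\tau$ is irrational, the numbers $\tau i-j$ with
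$i,j>0$ are dense in the real line, so there are pairs of both signs. Then
$\lambda_\alpha+\lambda_\beta$ and $\lambda'_\alpha+\lambda'_\beta$ are constant
on a subsequence, for some $\alpha\le2$ and $\beta\ge3$. The first sum is one of
$2r_1$, $2r_2$, $2(p-r_1)$, $2(p-r_2)$, and the second is the matching
expression in $s_1,s_2,q$. One of the two factors thus has a fixed label, which
proves (\ref{edge2}).

Now take a sequence of solutions along which $(a,b)$ converges. After passing to
a subsequence we are in one of four cases.

\emph{(1) The model is fixed.} This gives countably many limit points, which we
include in $C$.

\emph{(2) $t\to\infty$.} By (\ref{kac}), $|u|=t-1+2\D_\psi+o(1)$, and likewise
for $v$ and $x$. Changing the label $s$ of $X$ by 2 in the appropriate direction
lowers $|x|$, so some $\lambda'_\alpha$ equals 1. In
$t\lambda_\alpha-1=\pm x\pm u\pm v$ the integer multiples of $t$ must then
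cancel. In the limit $2(\D_\vp\pm\D_\psi\pm\D_X)$ is an integer. By
(\ref{flux}), the limit lies on one of countably many lines.

In the two remaining cases $p\to\infty$, $t\to\tau<\infty$, and $u,v,x$
converge.

\emph{(3) The limit of $x$ is not zero.} Equation (\ref{edge1}) expresses $v$
linearly in $\tau,u,x$. Equation (\ref{edge2}) then puts $(\tau,u,x)$ on one of
countably many planes. Each plane meets the irreducible quadric (\ref{quad}) in
at most a curve, on which $a$ and $b$ are rational functions.

\emph{(4) $x\to0$.} In the limit $\D_X\le\D_\psi$ and $\D_X\le\D_\vp$. With
(\ref{flux}) and (\ref{hopf}) these inequalities say that $(a,b)\in T$. Suppose
that the solutions are stationary. The reduced momenta of $Y_\vp$ and $Y_\psi$
are bounded by that of the identity, so we may assume that they converge. If
both tend to zero, (\ref{hopf2}) gives $(a,b)\in T'$. Otherwise we apply
(\ref{edge2}) to $\vp\times\vp$ or $\psi\times\psi$, and use
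$b=9-\tau-1/\tau$. If $v\in\Z\tau+\Z$, then $(a,b)$ lies on one of countably many
rational curves. If $u\in\Z\tau+\Z$, then $\tau$ is algebraic, because
$2(\tau^2-6\tau+1)$ is not the square of a polynomial. For algebraic $\tau$,
rational $\tau$ included, the limit lies on one of countably many lines of
constant $b$.

This completes the proof of Result 1.

\head{The Alfv\'en effect with one field.}
In a diagonal model $\D_\vp=\D_\psi$ forces $\vp=\psi$, up to normalisation.
Equation (\ref{flux}) then coincides with Lowe's condition for constant energy
flux [4]. Define
\begin{equation}
U_0=0,\quad U_1=1,\quad U_{n+1}=6U_n-U_{n-1},\qquad e_n=(U_n,U_{n+1}).
\end{equation}

\head{Result 2.} \emph{In diagonal models, the solutions with $\vp=\psi$ and
$b>3$ are exactly}
\begin{equation}
(p_n,q_n)=e_{n+1}+4e_n,\qquad \psi=e_n,\qquad X=e_n-e_{n-1},\qquad n\ge1.
\label{steep}
\end{equation}
\emph{The closure of the set of exponents of all solutions with $\vp=\psi$, and
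also of the stationary ones, is}
\[
\big[\tfrac53,3\big]\ \cup\ \Big\{3+\frac{40}{p_nq_n}:\ n\ge1\Big\}.
\]
\emph{In particular $\frac53\le b\le\frac{181}{59}$, and neither bound can be
improved.}

\medskip
The members $n=1,2$ of (\ref{steep}) appear in the list of [4], where the lower
bound $5/3$ is also given. That bound is immediate from (\ref{flux}) and
(\ref{hopf}). Density in $[\frac53,3]$ follows by taking $\vp=\psi$ in
(\ref{family}). It remains to classify the solutions with $b>3$, that is, with
$|u|<|x|$.

Let $\psi=(r,s)$ with $r\le p/2$, and put $\sigma=\min(s,q-s)$. Then
$\sigma>1$, since $\D_\psi<0$. The product $\psi\times\psi$ consists of the
pairs of positive odd integers $r'<2r$, $s'<2\sigma$. If $2\sigma<t$, the field
$(1,2\sigma-1)$ has reduced momentum $0<t-2\sigma+1<t-\sigma\le|u|$, which
contradicts $|u|<|x|$. So $2\sigma\ge t$, and some $(1,s')$ in the product has
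$|t-s'|\le1$. Thus $|u|<|x|\le1$, and (\ref{quad}) gives $t<6$.

Write $L(r',s')=tr'-s'$. Since $\sigma>tr-1$ and $t>4$, every odd pair with
$0<r'<2r$ and $|L|\le1$ has $0<s'<2\sigma$. Consequently
\begin{equation}
|L(r',s')|\ge|x|\quad\text{for all odd $r',s'$ with $0<r'<2r$}.
\label{best}
\end{equation}

The numbers $\ell_n=-L(e_n)$ obey the same recursion as $U_n$. They begin with
$1$ and $6-t>0$, and they eventually become negative because
$t>3+2\sqrt2=\lim U_{n+1}/U_n$. Choose $n\ge1$ with $A=\ell_n>0$ and
$B=-\ell_{n+1}\ge0$. The recursion preserves
$\ell_n^2-6\ell_n\ell_{n+1}+\ell_{n+1}^2$, whose initial value is $t^2-6t+1$.
Therefore
\begin{equation}
u^2+x^2=2(A^2+6AB+B^2). \label{AB}
\end{equation}
The vectors $e=e_n$ and $f=e_{n-1}$ form a basis of $\Z^2$. The vector $ie-jf$
has both entries odd exactly when $i,j$ are odd, and
\begin{equation}
L(ie-jf)=(6j-i)A+jB.
\end{equation}

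By (\ref{AB}), $|x|>A+B=L(5e-f)$. So (\ref{best}) gives $2r\le5U_n-U_{n-1}$.
Hence both $\psi$ and $X$ have first entry in $(0,5U_n-U_{n-1})$. Since
$0\le U_{n-1}<U_n/5$, a vector $ie-jf$ with this property is of one of three
kinds:
\begin{itemize}
\item $|j|\ge2$. Then $i<5+(j-1)/5$ if $j>0$, and $i>j/5$ if $j<0$. In both
cases $|L|>6A+2B$, which (\ref{AB}) excludes for $\psi$ and $X$.
\item $j=-1$ and $i\ge0$. Then $|L|\ge6A+B$.
\item $j\in\{0,1\}$ and $1\le i\le4$.
\end{itemize}
If $X$ had $j=-1$, the vector $e-f$ would violate (\ref{best}). So $X=e-f$ or
$3e-f$, and $|x|=5A+B$ or $3A+B$. For $\psi$, the inequality $|u|<|x|$ excludes
$j=-1$, and the bound on $2r$ gives $i\le2$. If $j=1$, then
$|x|>|u|\ge4A+B$, contrary to (\ref{AB}). Hence $\psi=e$ or $2e$.

In the four remaining cases (\ref{AB}) becomes
\[
\begin{array}{c|cc}
 & X=e-f & X=3e-f\\ \hline
\psi=e & (B+A)^2=25A^2 & (B+3A)^2=17A^2\\
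\psi=2e & (B+A)^2=28A^2 & (B+3A)^2=20A^2
\end{array}
\]
As $B/A$ is rational, only the first case survives. It gives $B=4A$, that is
$L(e_{n+1}+4e_n)=0$, which is (\ref{steep}).

Conversely, the model (\ref{steep}) has $A=1/p$ and $B=4/p$. The pair $e-f$ has
$L=9/p<1$ and lies in $\psi\times\psi$. By the list above, every other odd pair
with first entry in $(0,2U_n)$ has $|L|\ge6A+B$. So $X=e-f$, $|N|=1$ and $M=9$,
and (\ref{bexp}) gives $b=3+40/(pq)$. This proves Result 2.

\head{The Alfv\'en effect with two fields.}
The identification $\vp=\psi$ makes the velocity and the magnetic field equal at
every point. To avoid this we must leave the diagonal models. We use the
following known facts about modular invariant minimal models.

By the $ADE$ classification [13], two independent spinless primaries of the same
dimension occur only in the $D$ series, and only when $p$ or $q$ equals $2m$ with
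$m\ge3$ odd. The labels whose corresponding entry is $m$ then occur exactly
twice.

For $p=2m$ the operator algebra is as follows [14--16]. It has a $\Z_2$ grading.
The even primaries are the spinless fields $(r,s)$ with $r$ odd, and they have
the same OPE as in the diagonal model. The odd primaries have left label $(r,s)$
and right label $(p-r,s)$, with $r$ odd. Let $V$ and $V'$ be the even and odd
fields of label $(m,s)$, normalised to have equal two point functions. For an
even field $Y=(r',s')$ the structure constants satisfy (see section 2.2 of [16])
\begin{equation}
C_{V'V'Y}=\eta_Y\,C_{VVY},\qquad \eta_Y=(-1)^{(r'-1)/2}, \label{sign}
\end{equation}
and $C_{VVY}\ne0$ exactly when the rule (\ref{fusion}) allows it. We call
$\eta_Y$ the class of $Y$. It is the same for both labels of $Y$.

\head{Result 3.} \emph{A modular invariant minimal model has a solution with
$\D_\vp=\D_\psi$ and $\vp,\psi$ linearly independent if and only if it is the $D$
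series model with $p=2m$, $q=w+6m$, where the integers $w,m$ are given by}
\begin{equation}
w\sqrt2+m\sqrt{89}=(7\sqrt2-\sqrt{89})\,(1601+120\sqrt{178})^n,\qquad n\ge1.
\label{pell}
\end{equation}
\emph{Up to normalisation the solutions are}
\begin{equation}
\vp=V+\theta V',\qquad \psi=\theta V+V',\qquad \theta\ne0,\pm1, \label{mix}
\end{equation}
\emph{where $V,V'$ have label $(m,\frac{q-5}2)$. They are stationary, and their
exponent}
\begin{equation}
a=b=3-\frac{25m^2-9}{4mq} \label{bD}
\end{equation}
\emph{decreases from $2.50677\ldots$ at $n=1$ to
$3-25/(24+2\sqrt{178})=2.50674\ldots$ as $n\to\infty$.}

\medskip
We first prove necessity, taking $M>0$. Equations (\ref{flux}) and (\ref{hopf})
give $\D_\psi\le-\frac23$ and $\D_X\ge-\frac43$. A doubled field has
$|N|=\kappa m$ with $\kappa$ odd. Let $w$ be the odd one of $p,q$ minus $6m$. It
is odd and prime to $m$, and (\ref{quad}) becomes
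\begin{equation}
2w^2-Dm^2=M^2,\qquad D=\kappa^2+64. \label{norm}
\end{equation}
The values $\kappa=1$ and $\kappa=9$ are impossible. For them 5 divides $D$
exactly once. Since 2 is not a square modulo 5, it would divide $w$ and $M$, and
then $m$. If $q=2m$, then $\D_\psi<0$ gives $\kappa m<q-p$, so $\kappa=1$. Hence
$p=2m$, and $w=q-3p>0$.

The field $X$ cannot have $r=m$, because $m$ would then divide $M$ and hence
$w$. Every spinless odd field has $r=m$, so $X$ is even. Write
$\vp=a_1V+a_2V'$ and $\psi=b_1V+b_2V'$. By (\ref{sign}), an even field $Y$
occurs in $\vp\times\psi$ with coefficient proportional to
\begin{equation}
(a_1b_1+\eta_Ya_2b_2)\,C_{VVY}. \label{coef}
\end{equation}
Thus $X$ is the lowest field of its class in $V\times V$. This product consists
of the odd pairs with $r'\le p-1$ and $s'\le q-\kappa-1$.

From $\D_\psi<0$ we have $\kappa<2t-2$, and $p\ge6$ then gives
$q-\kappa-1>3t+1$. The rows $r'=1$ and $r'=3$ of the product belong to different
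classes, and each contains a field with $|tr'-s'|\le1$. So $|x|\le1$. As in [4],
$\D_X\ge-\frac43$ now gives $t\le\frac{22}3$. Then
$\kappa^2/4=u^2\le x^2+8t/3\le185/9$, so $\kappa\le9$. We are left with
\begin{equation}
\kappa=3,5,7,\qquad D=73,89,113,\qquad t=3+\sqrt{(D+4x^2)/8}.
\end{equation}

An even field missing from $V\times V$ has an odd label $s'\ge q-\kappa+1$, and
so $|tr'-s'|\ge t-\kappa+1$. For $\kappa\le5$ this exceeds 2. For $\kappa=7$ we
have $6.75<t<6.83$, so it exceeds $0.75$, while the fields $(1,7)$ and $(3,21)$
show that $|x|<0.75$. Therefore $X$ is the lowest field of its class in the whole
even sector.

Write the even fields as $(m+\rho,\frac{q+J}2)$, with $\rho$ even, $J$ odd,
$|\rho|<m$ and $|J|<q$. The momentum $q\rho-mJ$ is odd, and the class is fixed by
$\rho$ modulo 4. The field $G$ is even. From now on $(\rho,J)$ refers to $G$, so
that $q\rho-mJ=1$ and $\rho\neq0$. Let $M_0\ge3$ be the least odd number with
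$M_0|\rho|>m$. For odd $l<M_0$ the field of momentum $l$ is given by
$l(\rho,J)$, which is in the class of $G$. The field of momentum $M_0$ is given
by $M_0(\rho,J)\mp(2m,2q)$, which is in the other class. In both cases the bound
on the second entry holds because the momentum is less than $q$. Hence
\begin{equation}
M=1,\qquad\text{or}\qquad M\ge3\ \text{ and }\ (M-2)|\rho|<m<M|\rho|.
\label{window}
\end{equation}

Part (ii) of the appendix shows that (\ref{norm}) and (\ref{window}) hold
together exactly when $D=89$, $M=3$ and $(w,m)$ is given by (\ref{pell}). It also
shows that $\eta_G=-1$ in these models. Since $G$ must be absent from
$\vp\times\psi$ and $X$ present, (\ref{coef}) gives $a_1b_1=a_2b_2\ne0$. For
independent fields this is (\ref{mix}).

Conversely, take (\ref{pell}) and (\ref{mix}). The coefficient (\ref{coef}) is
$\theta(1+\eta_Y)C_{VVY}$, so $G$ cancels. The field of momentum 3 lies in
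$V\times V$ and has class $+1$, so it survives. The left and right momenta of an
odd field have the form $\pm q\rho'-mJ'$ with $J'$ odd. Their squares add up to
at least $2m^2>18$, so all odd fields lie higher. Thus $X$ is the field of
momentum 3. Equation (\ref{norm}) gives (\ref{flux}), and (\ref{bexp}) gives
(\ref{bD}). The monotonicity follows from $q/m=6+\sqrt{(89+9/m^2)/2}$. Finally
$t<6.34$, so every dimension in the model exceeds $-1.13$, whereas
$2\D_\psi<-1.75$. All three Hopf inequalities are therefore strict. This proves
Result 3.

As a check, the first model is $M_{158,1001}$. There $V=(79,498)$, the cancelled
field is $G=(3,19)$, and $X=(9,57)$. From (\ref{kac}),
\[
\D_\psi+\D_X=-\frac{554624}{632632}-\frac{710640}{632632}=-2.
\]

\section{Concluding remarks}

In diagonal minimal models the flux and Hopf conditions restrict the spectra of
2D-MHD but do not select one. Every point of $T'$ is approached by stationary
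solutions, and so is every common exponent between $5/3$ and $3$. Agreement of a
measured exponent in this range with some diagonal model is therefore no evidence
for that model. Approximate equipartition does not help, since the segment $a=b$
of $T'$ is also approached by solutions with $\vp\ne\psi$.

Exact equality of the dimensions of two independent fields is far more
restrictive. It leaves one family and, to three decimals, the single spectrum
$k^{-2.507}$. The fields (\ref{mix}) have identical two point functions, so
equipartition holds in amplitude as well.

These are statements about the criteria (\ref{flux})--(\ref{hopf2}). They do not
show that a real flow realises any of the models. Moreover, when
$\D_\vp=\D_\psi$ the contribution of a spinless family to the OPE is symmetric in
the two points, and it drops out of the angle averaged bracket $\{\vp,\psi\}$. As
a condition on the flux of $\int\psi^2d^2x$, equation (\ref{flux}) is then
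formal, both here and for the Alfv\'en solutions of [7]. It has a second reading,
however. The nonlinear term of the vorticity equation in (\ref{mhd}) is a
symmetric bilinear expression in the Els\"asser potentials $\vp\pm\psi$. If these
are taken as the two primary fields, (\ref{flux}) has the form of Lowe's condition
for constant energy flux, and the classifications in Results 2 and 3 apply to
them unchanged.

\section*{Appendix: Calculation of the Kac labels}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\head{(i) The models (\ref{family}).}
In this part $i=\sqrt{-1}$, and we work in $\Z[i]$. Put $d=h-g$ and
$\gamma=d-ig$, so that $|\gamma|^2=R$. Since $y,g,h$ have no common factor, $h$
is odd and prime to $g$. From $R=h^2-2gh+2g^2=2hd-y^2$ we see that $R$ is odd and
prime to $yh$. Since $d$ and $g$ are coprime, every residue class modulo $\gamma$
contains an ordinary integer. So there is an arithmetic progression of $n$ on
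which
\begin{equation}
F\equiv4iyh\pmod\gamma,\qquad\text{where}\quad F=g+yhn=p/n. \label{cong}
\end{equation}
Put $\Lambda=(i-1)y+4ihdn$ and $\Omega=iy+(1+i)\gamma hn$. Using
$y^2=d^2+2dg-g^2$ and comparing powers of $n$, one finds
\begin{equation}
F\Lambda-iyhw=-\gamma\Omega,\qquad 2w-4n\Omega=(1-i)(N+i). \label{ident}
\end{equation}
The first identity and (\ref{cong}) give $w\equiv4\Lambda$ modulo $\gamma$. Hence
\[
\mu=\frac{F-4iyh}{\gamma},\qquad \nu=\frac{w-4\Lambda}{\gamma},\qquad
\xi=2+n\mu
\]
are Gaussian integers. By (\ref{ident}),
\begin{equation}
w\xi-p\nu=2w+\frac{4n(F\Lambda-iyhw)}{\gamma}=(1-i)(N+i). \label{bez}
\end{equation}
Modulo $1-i$ we have $\gamma\equiv1$, $\xi\equiv p$ and $\nu\equiv w$. We can
therefore define integers $r,r_0,s,s_0$ by
\begin{equation}
r+ir_0=\frac{p+\xi}{1-i},\qquad s+is_0=\frac{q+3\xi+\nu}{1-i}.
\end{equation}
Equation (\ref{bez}) says that $qr-ps=N$ and $qr_0-ps_0=1$. In particular $p$ and
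$q$ are coprime.

As $n\to\infty$ we have $\xi/p\to1/\gamma$ and $N/(pq)\to0$. So both
$(r+ir_0)/p$ and $(s+is_0)/q$ tend to
\[
\frac{1+i}{2}+\frac1{(1-i)\gamma}.
\]
The last term has modulus $(2R)^{-1/2}<\frac16$ and imaginary part $h/(2R)$. Thus
$(r,s)$ and $(r_0,s_0)$ are central for large $n$, and (\ref{rot}) holds. For
example, $(y,g,h)=(7,4,9)$ and $n=16$ give $(p,q)=(16192,94881)$, $N=9665$,
$\psi=(8737,51196)$ and $G=(9825,57572)$.

\head{(ii) Solution of (\ref{norm}) and (\ref{window}).}
By Lagrange's criterion, a primitive solution of $y^2-2Dz^2=l$ with
$|l|<\sqrt{2D}$ comes from a convergent of $\sqrt{2D}$. The expansions, and the
values of $y^2-2Dz^2$ at the convergents, are
\[
\begin{array}{ll}
\sqrt{146}=[12;\overline{12,24}], & -2,\ 1;\\
\sqrt{178}=[13;\overline{2,1,12,1,2,26}],\qquad & -9,\ 17,\ -2,\ 17,\ -9,\ 1;\\
\sqrt{226}=[15;\overline{30}], & -1,\ 1.
\end{array}
\]
The value 2 never occurs, and $-1$ occurs only for $D=113$. The fundamental unit
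of $\Z[\sqrt{178}]$ is $1601+120\sqrt{178}$. Since (\ref{norm}) reads
$(2w)^2-2Dm^2=2M^2$, the case $M=1$ is impossible.

Put $j=J-6\rho$, which is odd and satisfies $w\rho-mj=1$. Define
\[
P=2wj-Dm\rho,\qquad Q=2j^2-D\rho^2,\qquad
W=\frac{2w}m=\sqrt{2D+\frac{2M^2}{m^2}}.
\]
Direct substitution gives
\begin{equation}
P^2=2D+QM^2,\qquad \frac{M^2\rho}{m}=P+W,\qquad Qm^2=M^2\rho^2-4w\rho+2.
\label{PQ}
\end{equation}
As $\rho$ is even and $D\equiv1$ modulo 4, $P$ is even and $Q\equiv\pm2$ modulo
16. Condition (\ref{window}) becomes
\begin{equation}
M<|P+W|<\frac{M^2}{M-2}. \label{win2}
\end{equation}

\emph{The case $M\ge5$.} Here $m>2(M-2)>M$, so $W<15.1$. The last equation in
(\ref{PQ}) gives
\[
|Q|<\Big(\frac M{M-2}\Big)^2+\frac{30.2}{M-2}+\frac2{M^2}.
\]
The right hand side is below 14 for $M\ge5$ and below 2 for $M\ge37$. Hence
$Q=\pm2$ and $M\le35$.

If $Q=-2$, then $j^2-2D(\rho/2)^2=-1$, so $D=113$. Now $P^2=226-2M^2$ forces
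$M=9$ and $P=\pm8$. As $15<W<15.1$, this violates (\ref{win2}).

If $Q=2$, then $|P|=\sqrt{2D+2M^2}>W$. For $P>0$ we get $P+W>M+12$, which
violates (\ref{win2}). For $P<0$, (\ref{win2}) gives $|P|>M+\sqrt{2D}$, and so
$M>2\sqrt{2D}>24$. For $M=25,27,\dots,35$ the values of $2M^2$ are 1250, 1458,
1682, 1922, 2178, 2450. Adding 146, 178 or 226 never gives one of the even
squares in this range, which are 1444, 1600, 1764, 1936, 2116, 2304, 2500. So
$M\ge5$ is impossible.

\emph{The case $M=3$.} For $D=73$, (\ref{norm}) modulo 3 makes both $w$ and $m$
divisible by 3, which is excluded. For $D=113$, multiply $2w+m\sqrt{226}$ by a
power of the unit $\epsilon=15+\sqrt{226}$ so as to bring it between
$\sqrt{18/\epsilon}$ and $\sqrt{18\epsilon}$. The result $y+z\sqrt{226}$ has norm
$\pm18$, and
$2|z|\sqrt{226}\le\sqrt{18\epsilon}+\sqrt{18/\epsilon}<25$. So $z=0$, which is
impossible.

For $D=89$, (\ref{PQ}) gives $P^2\equiv7$ modulo 9, so $P\equiv\pm4$ modulo 18.
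Also $|P+W|=9|\rho|/m<9$ and $13.3<W<13.5$. Hence $P=-14$ or $-22$, and
(\ref{win2}) holds exactly when $P=-22$. We have $9\rho=Pm+2w$, and $m$ is prime
to 3. So $P=-22$ is equivalent to $w\equiv2m$ modulo 9. Under this congruence
\[
\tfrac19(w\sqrt2+m\sqrt{89})(7\sqrt2+\sqrt{89})
=\frac{14w+89m}{9}+\frac{w+7m}{9}\sqrt{178}
\]
is a unit of $\Z[\sqrt{178}]$ greater than 1. This gives (\ref{pell}).

Conversely, the pairs (\ref{pell}) arise from $(w,m)=(7,-1)$ by iterating
\[
(w,m)\mapsto(1601w+10680m,\ 240w+1601m).
\]
This map preserves the equation $2w^2-89m^2=9$ and coprimality. It also preserves
the congruences $w\equiv1$ modulo 2, $w\equiv2m$ modulo 9 and $m\equiv3$ modulo
4. So every pair (\ref{pell}) satisfies (\ref{norm}) and (\ref{window}). Finally,
$9\rho=2(w-11m)$ is divisible by 4. Hence $m+\rho\equiv3$ modulo 4, and
$\eta_G=-1$.

\noindent{\bf Table 1. The first diagonal Alfv\'en solutions steeper than
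$k^{-3}$}
\[
\begin{array}{|c|c|c|c|}\hline
(p,q)&\vp=\psi&X&a=b\\ \hline
(10,59)&(1,6)&(1,5)&3.06780\\ \hline
(59,344)&(6,35)&(5,29)&3.00197\\ \hline
(344,2005)&(35,204)&(29,169)&3.00006\\ \hline
\end{array}
\]

\noindent{\bf Table 2. The first Alfv\'en solutions with two independent fields}
\[
\begin{array}{|c|c|c|c|}\hline
(p,q)&V,\ V'&X&a=b\\ \hline
(158,1001)&(79,498)&(9,57)&2.50677\\ \hline
(505918,3205201)&(252959,1602598)&(28809,182517)&2.50674\\ \hline
\end{array}
\]

\end{document}
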